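\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Vanishing viscosity solutions of hyperbolic systems\\ can propagate faster than the characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the domain of dependence of the limits of
\[
u^\ee_t+f(u^\ee)_x=\ee u^\ee_{xx},
\]
on the line or on an interval with Dirichlet conditions, for bounded solutions of arbitrary size. Let the system be symmetric and let $\Lambda$ be its largest characteristic speed.

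We prove that, in the limit $\ee\to0^+$, information travels at speed at most $\sqrt2\,\Lambda$. Around a $BV$ limit whose jumps are stationary, the speed is at most $\frac{1+\sqrt2}{2}\Lambda$.

The constant $\frac{1+\sqrt2}{2}$ is optimal, so vanishing viscosity limits need not respect the characteristic cone. In our examples the system is strictly hyperbolic, the data do not depend on $\ee$, the total variation is uniformly bounded and the whole family converges. Nevertheless, the limits do not form a semigroup and no local admissibility condition characterizes them. On an interval, a Dirichlet datum absorbed by the boundary layer at one end can create a wave at the other end.
\end{abstract}

\section{Introduction}

We are concerned with the limit $\ee\to0^+$ of the parabolic system
\begin{equation}\label{visc}
u^\ee_t+f(u^\ee)_x=\ee u^\ee_{xx},\qquad u^\ee\in\R^n,\quad x\in\Omega,\quad t\in\,]0,T].
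\end{equation}
Here $\Omega$ is either the real line or an interval $]0,l[$ with Dirichlet conditions at both ends. The data are not assumed to be small. We ask which part of the data determines the limit at a given point. Since the limit equation
\begin{equation}\label{hyp}
u_t+f(u)_x=0
\end{equation}
is hyperbolic, one expects it to be the part contained in the backward characteristic cone. For scalar equations this is a theorem of Kruzhkov \cite{Kr}.

For strictly hyperbolic systems with data of small total variation, convergence for the Cauchy problem was proved in \cite{BB}. The limits form a Lipschitz semigroup, have finite propagation speed \cite[Section 12]{BB}, and are characterized by local conditions involving a Riemann solver. The problem with one boundary was treated in \cite{AB}. The problem with two boundaries was solved in \cite{Sp} for $2\times2$ triangular systems. The characterization is again local, with one boundary Riemann solver at each end, so the two boundaries communicate only through hyperbolic waves. For other viscosity matrices, still with small data, see \cite{BS,AMS,HJ}.

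Much less is known for large data. For some $2\times2$ systems a subsequence converges by compensated compactness \cite{DP}. Smooth or piecewise smooth solutions of \eqref{hyp} are viscous limits if their boundary layers and shock profiles are spectrally stable \cite{GR,Ro}. Large layers can however be unstable \cite{SZ,BFZ,BT}. If there is a convex entropy, a Lipschitz solution is determined within the characteristic cone \cite[Chapter V]{Da}, but discontinuous entropy solutions need not be unique \cite{Ku}. These results leave open whether the solutions \emph{selected by viscosity} respect the characteristic cone. We show that they need not, and we bound the excess.

Let $K\subset\R^n$ be compact and convex, let $f$ be smooth near $K$, and set
\[
\Lambda=\max_{u\in K}|Df(u)|,
\]
where $|\cdot|$ is the Euclidean operator norm. The system is \emph{symmetric} if $f=\nabla F$. In this case $|u|^2/2$ is an entropy and $\Lambda$ is the largest modulus of a characteristic speed on $K$. A \emph{viscous family} is a family or sequence of solutions of \eqref{visc}, with $\ee\to0^+$, that take values in $K$, are smooth on $]0,T]\times\overline\Omega$ and are continuous in $L^2_{loc}$ at $t=0$. Its data may depend on $\ee$. Note that $\Lambda$ takes into account all the states inside the viscous layers.

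Our first theorem bounds the domain of dependence.

\begin{teo}\label{T1}
Let $u^\ee,\tilde u^\ee$ be two viscous families. Assume that they have the same initial data on $\Omega\,\cap\,]x_0-R,x_0+R[$, and the same Dirichlet data at the endpoints of $\Omega$ lying in $]x_0-R,x_0+R[$. Let $\sigma$ be as in one of the following cases.
\begin{enumerate}
\item[(i)] The flux is arbitrary and $\sigma>\sqrt2\,\Lambda$.
\item[(ii)] The system is symmetric, $u^\ee\to u$ in $L^1_{loc}$, the function $u$ has bounded variation on bounded subsets of $]0,T[\times\Omega$, its jumps have speeds in $[-s,s]$ with $0\le s\le\Lambda$, and
\begin{equation}\label{speed}
\sigma>\frac{1+\sqrt2}{2}\,\Lambda+\frac{2-\sqrt2}{4}\,s .
\end{equation}
\end{enumerate}
Then for every $R'<R$ there is $c>0$ such that, for small $\ee$ and all $t\in[0,T]$,
\begin{equation}\label{concl}
\int_{\Omega\cap\{|x-x_0|\le R'-\sigma t\}}|u^\ee-\tilde u^\ee|^2(t,x)\,dx\le e^{-c/\ee}.
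\end{equation}
\end{teo}

Case (i) applies, for instance, to the bounded approximations in \cite{DP}. In case (ii) nothing is required of the boundary layers, and $\tilde u^\ee$ need not converge. By the Rankine--Hugoniot conditions one can always take $s=\Lambda$, which gives the speed $(1+\sqrt2/4)\Lambda$.

The next two theorems are our main results. In both, we fix
\[
1<\kappa<\frac{1+\sqrt2}{2}.
\]
We denote by $g$ any function in $C_c^\infty(]0,+\infty[)$ with $0\le g\le1$ and $g\not\equiv0$. We set $d=\min\supp g$ and $\sign 0=0$. We write $u^\ee\Rightarrow u$ on $[0,T]$ if the following holds: for small $\ee$ the solution $u^\ee$ exists on $[0,T]$ and takes values in $K$, its total variation is bounded uniformly in $t$ and $\ee$, and $u^\ee(t)\to u(t)$ in $L^1_{loc}$ as $\ee\to0^+$ for every $t\le T$.

\begin{teo}[Two boundaries]\label{T2}
There exist a symmetric $3\times3$ system, a compact convex set $K$ on which its eigenvalues are distinct and different from $0$, a state $u_b$, eigenvectors $r_\pm$ of $Df(0)$ with eigenvalues $\pm1$, and numbers
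\[
\sigma>\kappa\Lambda,\qquad a\neq0,\qquad\delta>0,
\]
such that the following holds for all $l>0$, all $g$ and all $|\alpha|\le\delta$.
\begin{enumerate}
\item[(a)] Let $\supp g\subset\,]0,l[$ and take the data
\[
u^\ee(0,x)=\alpha g(x)r_-,\qquad u^\ee(t,0)=u_b,\qquad u^\ee(t,l)=0.
\]
Then $u^\ee\Rightarrow u$ on $[0,T]$ for every $T<d$, where
\[
u(t,x)=\alpha g(x+t)\,r_-+(\sign\alpha)\,a\,r_+\mathbf 1_{\{x<t-t_*\}},\qquad t_*=\frac d\sigma .
\]
\item[(b)] Take the data
\[
u^\ee(0,x)=0,\qquad u^\ee(t,0)=u_b,\qquad u^\ee(t,l)=\alpha g(t)r_+.
\]
Then $u^\ee\Rightarrow u$ on $[0,T]$ for every $T$, where
\[
u(t,x)=(\sign\alpha)\,a\,r_+\mathbf 1_{\{x<t-t_*\}},\qquad t_*=d+\frac{l}{\sigma-1}.
\]
\end{enumerate}
\end{teo}

In (a), the boundary $x=0$ reveals the sign of $\alpha$ at time $d/\sigma$, although no characteristic from $\supp g$ can reach it before time $d/\Lambda$. In (b), the datum at $x=l$ is absorbed by a boundary layer, and the limit is identically zero up to time $t_*$. That datum then produces a wave at the opposite end. The phenomenon also occurs without boundaries.

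\begin{teo}[Cauchy problem]\label{T3}
There exist a symmetric $4\times4$ system, strictly hyperbolic on a compact convex set $K$, a stationary Lax shock $\bar u(x)$ located at $x=0$ and having a viscous profile, a vector $r_-$, numbers $\sigma>\kappa\Lambda\ge\kappa$ and $\delta>0$, and a piecewise constant function $W$, zero outside $[-1,1]$ and nonzero on $]0,1[$, such that the following holds. For all $g$, $|\alpha|\le\delta$ and $T<d$, the solutions on $\R$ with initial datum $\bar u+\alpha g\,r_-$ satisfy $u^\ee\Rightarrow u$ on $[0,T]$, where
\[
u(t,x)=\bar u(x)+\alpha g(x+t)\,r_-+(\sign\alpha)\,W\Big(\frac{x}{t-t_*}\Big)\mathbf 1_{\{t>t_*\}},\qquad t_*=\frac d\sigma .
\]
\end{teo}

\begin{rem}
Compare the solutions with $\alpha=0$ and $\alpha\ne0$, taking $x_0=0$ and $R=d$. This shows that \eqref{speed} is optimal for $s=0$, both on the line and on an interval. We do not know whether it is optimal for $s>0$, nor whether the constant in (i) is optimal for symmetric systems. Our fluxes are built for the purpose, and we do not claim that the phenomenon occurs in gas dynamics.
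\end{rem}

\begin{rem}
Three conclusions of \cite{BB,Sp} therefore fail for large data, even when uniform $BV$ bounds and convergence both hold.

\emph{Continuous dependence.} The new wave does not become small as $\alpha\to0$.

\emph{The semigroup property.} In Theorem \ref{T2}(a) or \ref{T3}, restart from $u(t_0)$ with $0<t_0<t_*$. The wave now appears at time $t_0+(d-t_0)/\sigma>t_*$.

\emph{Local characterization.} In Theorem \ref{T3} let $t_*<T<(t_*+d)/2$, and consider the function $\bar u+W(x/(t-t_*))\mathbf 1_{\{t>t_*\}}$. Near each point of $[0,T]\times\R$ it coincides with the limit for $\alpha=0$ or with the limit for $\alpha=\delta$. It thus satisfies every local condition satisfied by all vanishing viscosity limits. Yet it is not the limit associated with its initial datum $\bar u$.
\end{rem}

We now describe the plan of the paper and the ideas of the proofs.

In Section \ref{S2} we prove Theorem \ref{T1} by an energy estimate with a weight $e^{\varphi/\ee}$. The new point is the choice of $\varphi$, which is flattened along the shocks and the boundaries.

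In Section \ref{S3} we construct the flux. The mechanism is as follows. Suppose that a layer at $x=0$ has an unstable mode growing like $e^{\lambda t/\ee}$. A perturbation at distance $d$, approaching with speed $1$, excites this mode through its diffusive tail. The resulting amplitude is about $e^{(\lambda t-\nu d)/\ee}$, where $\nu^2+\nu=\lambda$. It becomes of order one at time $d/\sigma$, with
\[
\sigma=\frac\lambda\nu=\frac12+\sqrt{\lambda+\frac14}>1 .
\]
This balance between tails and growth is familiar from reaction--diffusion fronts \cite{Fr}. For $\Lambda=1$ the energy estimate gives $\lambda\le1/4$, and we need a layer that nearly attains this value.

We use a scalar layer to produce a variable symmetric matrix in the remaining equations. This device is due to Bianchini and is described in \cite[Section 7]{BFZ}, where matrices with rotating eigenvectors are used to find unstable shocks. We observe that, at one particular rate of rotation, the eigenvalue problem is explicitly solvable and $\lambda$ approaches $1/4$. The computation is in the Appendix.

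In Section \ref{S4} we follow the instability through the nonlinear regime. The matrix is made to depend slowly on the logarithm of the amplitude. The growth then stops at a stable layer, while the characteristic speeds hardly change. In Section \ref{S5} we deduce the $BV$ bounds and identify the limit.

\section{Weighted energy estimates}\label{S2}

In this section we prove Theorem \ref{T1}. We rescale time so that $\Lambda=1$.

\subsection{Two pointwise inequalities}
Let $\varphi(t,x)$ be smooth in $x$, piecewise $C^1$ in $t$ and independent of $\ee$. Set
\[
w=\tilde u^\ee-u^\ee,\qquad G=f(u^\ee+w)-f(u^\ee),\qquad z=e^{\varphi/\ee}w,\qquad p=\varphi_x .
\]
Then $|G|\le|w|$ and $w_t+G_x=\ee w_{xx}$. We write $\simeq$ and $\lesssim$ for relations that hold up to terms of the form $\ee\partial_x\mathcal O(|z|^2)$ and $\frac12\ee^2\partial_x^2|z|^2$. Multiplication by $\ee e^{2\varphi/\ee}w$ gives
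\begin{equation}\label{id}
\tfrac\ee2\partial_t|z|^2\simeq(\varphi_t+p^2)|z|^2-|\ee z_x|^2+e^{\varphi/\ee}G\cdot(\ee z_x+pz).
\end{equation}
The last term is at most $\frac14|z|^2+|\ee z_x+pz|^2$. Since $2\ee p\,z\cdot z_x\simeq-\ee p_x|z|^2$, we obtain
\begin{equation}\label{bad}
\tfrac\ee2\partial_t|z|^2\lesssim\big(\varphi_t+\tfrac14+2p^2+C\ee\big)|z|^2 .
\end{equation}

If $f=\nabla F$, there is a second estimate. Let $Q=F(u^\ee+w)-F(u^\ee)-f(u^\ee)\cdot w$. Then $|Q|\le|w|^2/2$ and
\[
|G\cdot w_x-Q_x|\le C_0|u^\ee_x||w|^2,\qquad
|G\cdot w-Q|=\Big|\int_0^1\theta\,w\cdot Df(u^\ee+\theta w)w\,d\theta\Big|\le\frac{|w|^2}2 .
\]
Here and below $C_0$ depends only on $f$, $K$ and $T$. The last term of \eqref{id} equals
\[
\ee\big(e^{2\varphi/\ee}Q\big)_x+e^{2\varphi/\ee}\big[2p(G\cdot w-Q)+\ee(G\cdot w_x-Q_x)\big].
\]
Therefore
\begin{equation}\label{good}
\tfrac\ee2\partial_t|z|^2\lesssim\big(\varphi_t+|p|+p^2\big)|z|^2-|\ee z_x|^2+C_0|\ee u^\ee_x||z|^2 .
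\end{equation}

\subsection{The choice of the weight}
Consider case (ii). We increase $s$ slightly, keeping $s<\sqrt2$ and \eqref{speed}, so that all jumps are strictly slower than $s$. Let $1+\mu$ be the right hand side of \eqref{speed}. One checks that
\begin{equation}\label{mu}
\mu^2+(1-s)\mu=\frac14-\frac{s^2}8,\qquad \frac s4\le\mu,\qquad s\le1+\mu .
\end{equation}

By the entropy identity for $|u|^2/2$, the measures $\ee|u^\ee_x|^2$ converge weakly in $]0,T[\times\Omega$ to the entropy dissipation measure $\mathfrak m$ of $u$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, $\mathfrak m$ is finite on bounded sets and absolutely continuous with respect to length on the jump set of $u$, which is countably rectifiable.

Fix $\vartheta>0$. Up to $\mathfrak m$-measure less than $\vartheta$, the jump set in $\{|x-x_0|\le R\}$ is covered by finitely many disjoint compact subsets of $C^1$ curves. Enlarging them slightly, we obtain finitely many disjoint compact $C^1$ arcs $x=\gamma_i(t)$ in $]0,T[\times\Omega$, with $|\gamma_i'|\le s$. If $\Omega=\,]0,l[$, we add the two boundary segments to these arcs. Let $r>0$ be so small that arcs present at the same time are more than $6r$ apart.

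Let $\omega$ be a smooth odd function with $0\le\omega'\le1$, $\omega'=1$ on $[-2r,2r]$ and $\omega'=0$ outside $[-3r,3r]$. Let $h$ be smooth with $|h'|\le1$ and $|h(y)-|y||\le r$. We define
\[
Y(t,x)=x-\Big(1-\frac s{4\mu}\Big)\sum_i\omega(x-\gamma_i(t)),\qquad
\varphi=\mu\big(R-(1+\mu)t-h(Y-x_0)\big),
\]
where the sum runs over the arcs present at time $t$. There is a constant $C_1$, depending only on the number of arcs, such that
\begin{equation}\label{close}
\big|\varphi-\mu(R-(1+\mu)t-|x-x_0|)\big|\le C_1r ,
\end{equation}
and such that the jumps of $\varphi$ in time, in the sup norm, add up to at most $C_1r$.

Set $q=\mu Y_x\in[s/4,\mu]$. Then $|p|\le q$ and $\varphi_t\le-\mu(1+\mu)+s(\mu-q)$. Hence
\begin{equation}\label{hj1}
\varphi_t+|p|+p^2\le-(\mu-q)(1+\mu+q-s)\le0
\end{equation}
everywhere. Where $|x-\gamma_i(t)|\le2r$ we have $q=s/4$, and \eqref{mu} gives
\begin{equation}\label{hj2}
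\varphi_t+\tfrac14+2p^2\le0 .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
Let $\chi(x)\in[0,1]$ be a smooth cutoff supported in $|x-x_0|<R$ and equal to $1$ for $|x-x_0|\le R-r$. Let $\xi(t,x)\in[0,1]$ have bounded $x$-derivatives, vanish within distance $r$ of the points $\gamma_i(t)$, and equal $1$ beyond distance $2r$. For $t\notin[r,T-r]$ we set instead $\xi=0$.

Multiply \eqref{good} by $\chi^2\xi^2$ and \eqref{bad} by $\chi^2(1-\xi^2)$, add, and integrate over $\Omega$. There are no boundary terms, since $\chi z=0$ on $\partial\Omega$. Let $E(t)=\int\chi^2|z|^2$. By \eqref{close}, the terms containing derivatives of the cutoffs are bounded by $C\ee(E+e^{C_1r/\ee})$, after enlarging $C_1$.

To treat the last two terms of \eqref{good}, put $Z=\chi\xi z$ and $D(t)=\ee\int_{\{\chi\xi\ne0\}}|u^\ee_x|^2dx$. We have $\chi^2\xi^2|\ee z_x|^2\ge\frac12|\ee Z_x|^2-C\ee^2|z|^2$. Since $\|Z\|_\infty^2\le2\|Z\|_2\|Z_x\|_2$,
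\[
C_0\int|\ee u^\ee_x||Z|^2\le 2C_0D^{1/2}\|Z\|_2^{3/2}\|\ee Z_x\|_2^{1/2}\le\tfrac12\|\ee Z_x\|_2^2+C_0'D^{2/3}E .
\]
Using \eqref{hj1} and \eqref{hj2} we find, between the jumps of $\varphi$,
\[
\ee E'\le C_0\big(D^{2/3}+\mathbf 1_{\{t\notin[r,T-r]\}}\big)E+C\ee\big(E+e^{C_1r/\ee}\big).
\]
The closure of $\{\chi\xi\neq0\}$ is compact in $]0,T[\times\Omega$ and meets the arcs at most in their endpoints. Hence $\int_0^TD\,dt\le\vartheta$ for small $\ee$. Since $E(0)=0$, the inequalities of Gronwall and H\"older give
\[
E(t)\le C\exp\big[(C_0\vartheta^{2/3}+C_2r)/\ee\big],
\]
with $C_2$ independent of $r$ and $\ee$. On the domain of integration in \eqref{concl} we have $\varphi\ge\mu(R-R')-C_1r$. Choosing first $\vartheta$ and then $r$ small proves (ii).

For (i) we use no arcs, and take $\xi=0$ and $\varphi=(R-\sqrt2\,t-h(x-x_0))/\sqrt8$. Then \eqref{hj2} holds everywhere and the same computation applies. \qed

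\section{Construction of the flux}\label{S3}

We prove Theorems \ref{T2} and \ref{T3} together, and refer to them as case (B) and case (C). From now on we use the variables $t/\ee$, $x/\ee$, again denoted by $t,x$. The viscosity becomes $1$ and the interval has length $L=l/\ee$. The unknown is written $u=(u_1,\delta v)$, with $u_1$ scalar. In case (B) we have $v\in\R^2$ and we set $I=\,]0,+\infty[$. In case (C) we have $v\in\R^3$ and we set $I=\R$.

\subsection{A family of unstable operators}
Let $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $0<\iota<1/8$. The matrices at infinity are
\[
\text{(B)}\quad A_+=S;\qquad\qquad\text{(C)}\quad A_+=\diag(S,-1+\iota),\quad A_-=\diag(-1,-1+\iota,1).
\]
Let $r_\pm$ be unit eigenvectors of $A_+$ with eigenvalues $\pm1$. We identify them with the vectors $(0,r_\pm)\in\R^n$.

We use exponential weights, as in \cite{Sa}. Let $\mathcal E(x)$ be smooth, positive definite and equal to $e^{-xA_\pm/2}$ for $\pm x\ge1$. Set
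\[
|v|_0=\|\mathcal Ev\|_{L^2(I)},\qquad\|v\|=\|\mathcal Ev\|_{H^1(I)} .
\]
The corresponding spaces are $\XX^0$ and $\XX^1$. In case (B) we require $v(0)=0$ in $\XX^1$. In case (C) we require $\int v_3\,dx=0$ in both spaces; this is a closed condition, because the weight on $v_3$ grows at both ends.

For a smooth matrix $A(x,\tau)$, equal to $A_\pm$ for large $\pm x$, we set
\[
\LL(\tau)v=v_{xx}-(A(\cdot,\tau)v)_x .
\]
The operator $\mathcal E\LL\mathcal E^{-1}$ is $\partial_x^2$ plus lower order terms with bounded coefficients, and it equals $\partial_x^2-A_\pm^2/4$ for large $\pm x$. In particular $\LL(\tau)$ is sectorial on $\XX^0$.

\begin{pro}\label{spec}
There exist $\iota$, $X_0>0$, $\gamma>0$ and a smooth family of symmetric matrices $A(x,\tau)$, $x\in\overline I$, $\tau\in\R$, with the following properties.
\begin{enumerate}
\item $A(x,\tau)$ has the same eigenvalues as $A_+$. It equals $A_\pm$ for $\pm x\ge X_0$, and in case (B) it equals $A_+$ near $x=0$. It is independent of $\tau$ for $\tau\le-1$ and for $\tau\ge1$.
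\item On $\XX^0$ the operator $\LL(\tau)$ has a real, algebraically simple eigenvalue $\lambda(\tau)$, and the rest of its spectrum has real part at most $\lambda(\tau)-2\gamma$. We have $\tau\lambda(\tau)<0$ for $\tau\ne0$, and $\lambda'(0)<0$. With $\lambda_0=\lambda(-1)$,
\begin{equation}\label{sigma}
\sigma:=\tfrac12+\sqrt{\lambda_0+\tfrac14}>\kappa .
\end{equation}
\item The eigenfunction $\phi(\tau)$ vanishes nowhere in $I$. For $x\ge X_0$, the component $\phi(0)\cdot r_+$ is a nonzero constant.
\item Let $\psi(\tau)$ be the adjoint eigenvector and $\nu_\pm=\sqrt{\lambda_0+1/4}\pm1/2$. If $\chi$ is smooth, vanishes for $x\le X_0$ and equals $1$ for large $x$, then
\[
b_\pm:=\big\langle\psi(-1),(\LL(-1)-\lambda_0)(\chi e^{\nu_\pm x}r_\pm)\big\rangle\neq0 .
\]
\end{enumerate}
\end{pro}

The proof is in the Appendix. The function paired with $\psi(-1)$ in item 4 has compact support. We choose $\phi,\psi$ smooth in $\tau$, with $\|\phi\|=1$ and $\langle\psi,\phi\rangle=1$, and set $\Pi(\tau)=\langle\psi,\cdot\rangle\phi$. We choose the signs of $r_\pm$ so that $b_\pm>0$. The standard bounds for analytic semigroups \cite[Chapter 1]{He} give, uniformly in $\tau$,
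\begin{equation}\label{semi}
\|e^{t\LL(\tau)}(1-\Pi(\tau))v\|\le Ce^{(\lambda(\tau)-\gamma)t}\min\big\{\|v\|,\,(1+t^{-1/2})|v|_0\big\}.
\end{equation}

\subsection{The scalar layer}
We take the following scalar flux $f_0=F_0'$ and steady solution $U$:
\[
\text{(B)}\quad f_0(u_1)=-\frac{u_1}2,\quad U=e^{-x/2};\qquad\qquad
\text{(C)}\quad f_0(u_1)=\frac{u_1^2}2,\quad U=-\frac12\tanh\frac x4 .
\]
For scalar functions, $|\cdot|_0$ and $\|\cdot\|$ denote the $L^2$ and $H^1$ norms with weight $e^{x/4}$ in case (B) and $\cosh(x/4)$ in case (C). We impose the Dirichlet condition in case (B) and zero mean in case (C).

The weight conjugates $\LL_0y=y_{xx}-(f_0'(U)y)_x$ to $\partial_x^2-\frac1{16}$ in case (B), and to $\partial_x^2-\frac1{16}+\frac18\cosh^{-2}\frac x4$ in case (C). In the second case the top eigenvalue is $0$, and zero mean is orthogonality to its eigenfunction. After decreasing $\gamma$ we thus have
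\begin{equation}\label{semi0}
\|e^{t\LL_0}y\|\le Ce^{-\gamma t}\min\big\{\|y\|,\,(1+t^{-1/2})|y|_0\big\}.
\end{equation}

Let $\bar u_1$ solve the scalar viscous equation on $I$, with initial value $0$ and boundary value $1$ in case (B), and with initial value $-\frac12\sign x$ in case (C). It is monotone in $x$. By reflection and by the Hopf--Cole formula, respectively, $\bar u_1-U$ equals
\[
-e^{-x/4-t/16}\,e^{t\partial_x^2}\big(e^{-|x|/4}\sign x\big),\qquad
-2\partial_x\log\Big(1-\frac{e^{-t/16}\,e^{t\partial_x^2}e^{-|x|/4}}{2\cosh(x/4)}\Big).
\]
In both cases
\begin{equation}\label{ubar}
|\bar u_1-U|\le Ce^{-|x|/4},\qquad\|\bar u_1(t)-U\|\le C(1+t^{-1/4})e^{-t/16}.
\end{equation}

\subsection{The flux}
Set $\mathbf A(u_1,\tau)=A(U^{-1}(u_1),\tau)$ and extend it by constants to all $u_1\in\R$. It is smooth by item 1 of Proposition \ref{spec}. For a small $\eta>0$ we define $\delta=\eta^2$ and
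\begin{equation}\label{flux}
F(u_1,\delta v)=F_0(u_1)+\delta^2H(u_1,v),\qquad H(u_1,v)=\tfrac12\,v\cdot\mathbf A(u_1,\eta\log|v|)\,v .
\end{equation}
The function $H$ is even in $v$. It is smooth, being quadratic in $v$ for $|v|\le e^{-1/\eta}$. Uniformly in $\eta$, the functions $H$, $H_v$, $H_{vv}$ and their $u_1$-derivatives are $\mathcal O(|v|^2)$, $\mathcal O(|v|)$ and $\mathcal O(1)$, respectively. With $f=\nabla F$, system \eqref{visc} reads
\begin{equation}\label{sys}
u_{1t}+\big(f_0(u_1)+\eta^4H_{u_1}\big)_x=u_{1xx},\qquad v_t+(H_v)_x=v_{xx}.
\end{equation}
We set $u_b=(1,0)$ in case (B) and $\bar u=(-\frac12\sign x,0)$ in case (C).

The set $K$ is defined by $|v|\le R_1$, together with $|u_1|\le2$ in case (B) and $|u_1|\le3/4$ in case (C). The constant $R_1$ is chosen in Section \ref{S5} and does not depend on $\eta$. On $K$ we have
\[
D^2F=\diag(f_0'(u_1),\mathbf A)+\mathcal O(\eta).
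\]
Up to $\mathcal O(\eta)$, the characteristic speeds are therefore $-1,-\frac12,1$ in case (B), and $-1,-1+\iota,u_1,1$ in case (C). For small $\eta$ the system is strictly hyperbolic on $K$, the boundary is not characteristic, and $\bar u$ is a Lax $3$-shock with profile $(U,0)$. Moreover $1\le\Lambda\le1+C\eta$, so \eqref{sigma} gives $\sigma>\kappa\Lambda$.

\section{Dynamics of the layer}\label{S4}

If $\alpha=0$, then $v\equiv0$ and the theorems are immediate. By symmetry we may assume $\alpha>0$. We also assume $T>t_*$. In this section the constants $C,c>0$ do not depend on $\eta$ or $\ee$, while $C_\eta$ may depend on $\eta$. We fix $\eta$ small, independently of $g,l,\alpha,T$, and then let $\ee\to0^+$.

\subsection{Decomposition of the solution}
By \eqref{ubar} we can fix $X>X_0$ so that $\mathbf A(u_1,\cdot)=A_\pm$ for $\pm x\ge X$, whenever $u_1$ is uniformly close to $\bar u_1$ or to $U$. There the system \eqref{sys} decouples. Let $\chi$ be smooth, with $\chi=0$ for $x\le X$ and $\chi=1$ for $x\ge X+1$.

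The incoming signal is $V\mathbf r$, where $V$ and $\mathbf r$ are defined as follows.
\begin{itemize}
\item In Theorems \ref{T2}(a) and \ref{T3}: $\mathbf r=r_-$, $V_t-V_x=V_{xx}$ and $V(0,x)=\frac\alpha\delta g(\ee x)$. In case (B) the equation is posed on $x<L$, with $V(t,L)=0$.
\item In Theorem \ref{T2}(b): $\mathbf r=r_+$, $V_t+V_x=V_{xx}$ on $x<L$, $V(0,x)=0$ and $V(t,L)=\frac\alpha\delta g(\ee t)$.
\end{itemize}
We look for the solution of \eqref{sys} in the form
\begin{equation}\label{dec}
(U+y,\,z)+\chi\big((0,V\mathbf r)+\rho\big),
\end{equation}
with $y,z$ defined on the whole of $I$. In case (C) we set $\rho=0$. In case (B), $\rho$ corrects the datum at $x=L$. It is the bounded solution of
\[
\rho_t+\mathcal A\rho_x=\rho_{xx}\ \ (x<L),\qquad\rho(0,x)=0,\qquad\rho(t,L)=-(U+y,z)(t,L),
\]
where $\mathcal A=\diag(-\frac12,A_+)$. Let $\Gamma[w]=2\chi'w_x+\chi''w-\chi'\mathcal Aw$, and write
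\[
\Gamma[(0,V\mathbf r)]=(0,\Sigma),\qquad\Gamma[\rho]=(\Sigma_1,\Sigma_2).
\]
We require $(U+y,z)$ to solve \eqref{sys} on $I$ with the source $(\Sigma_1,\Sigma+\Sigma_2)$ and with the same data as $(\bar u_1,0)$. The source is supported in $[X,X+1]$ and respects the zero mean conditions.

The weighted norms give $|z\cdot r_\pm|\le Ce^{\pm L/2}\|z\|$ at $x=L$. We apply the maximum principle to $\rho$, with the barrier $e^{x-L}$ for its $r_+$ component, and then interior estimates. As long as $\|U+y-\bar u_1\|\le\eta$, this yields
\begin{equation}\label{echo}
|\Sigma_1(t)|_0\le Ce^{-L/4},\qquad|\Sigma_2(t)|_0\le Ce^{-L/2}\sup_{s\le t}\|z(s)\| .
\end{equation}
The problem for $(U+y-\bar u_1,z)$ is solved locally by the contraction principle in the norm $\|\cdot\|$. The solution continues as long as $\|U+y-\bar u_1\|\le\eta$ and $\|z\|$ stays bounded, which the estimates below ensure up to time $T/\ee$. Then \eqref{dec} is the unique bounded solution of the original problem.

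Define
\[
\NN(z)=z_{xx}-\big(H_v(U,z)\big)_x .
\]
Whenever $\|y\|\le\eta$, the equations take the form
\begin{equation}\label{yz}
y_t=\LL_0y+\mathcal R_1(y,z)+\Sigma_1,\qquad z_t=\NN(z)+\mathcal R_2(y,z)+\Sigma+\Sigma_2,
\end{equation}
where, by the bounds on $H$,
\begin{equation}\label{rem}
|\mathcal R_1|_0\le C\big(\|y\|^2+\eta^4\|z\|^2\big),\qquad|\mathcal R_2|_0\le C\|y\|\,\|z\| .
\end{equation}

\subsection{The signal and its linear growth}
For $\lambda>0$ let $m=\sqrt{\lambda+1/4}$. We set
\[
\nu=m-\tfrac12,\quad\II(\lambda)=d\nu\quad\text{if }\mathbf r=r_-;\qquad\quad
\nu=m+\tfrac12,\quad\II(\lambda)=l\nu+d\lambda\quad\text{if }\mathbf r=r_+ .
\]
The function $\II$ is strictly increasing. The quotient $\II(\lambda)/\lambda$ equals $d/(m+\frac12)$ or $d+l/(m-\frac12)$. Hence it is strictly decreasing, it equals $t_*$ at $\lambda=\lambda_0$, and it exceeds $T$ for small $\lambda$.

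\begin{lem}\label{signal}
For every $\lambda>0$ there is $c_\ee(\lambda)=e^{-(\II(\lambda)+o(1))/\ee}$ such that
\begin{gather}
\int_0^\infty e^{-\lambda t}\Sigma\,dt=c_\ee(\lambda)\,(\LL(-1)-\lambda)(\chi e^{\nu x}\mathbf r),\label{lap}\\
\sup_{t}e^{-\lambda t}|\Sigma(t)|_0+\int_0^\infty e^{-\lambda t}|\Sigma(t)|_0\,dt\le C(\lambda)\,c_\ee(\lambda).\label{lapb}
\end{gather}
In particular $|\Sigma(t)|_0\le e^{-c/\ee}$ for $t\le T/\ee$.
\end{lem}

\begin{proof}
For $x\le X+2$ the Laplace transform of $V$ is $c_\ee(\lambda)e^{\nu x}$. In the two cases $c_\ee(\lambda)$ equals, respectively,
\[
\frac{\alpha}{2m\delta}\int g(\ee x)e^{-\nu x}\big(1-e^{-2m(L-x)}\big)dx,\qquad
\frac\alpha\delta\,e^{-\nu L}\int g(\ee t)e^{-\lambda t}dt ,
\]
with $L=\infty$ in case (C). Since $g\ge0$ and $\min\supp g=d$, this gives the size of $c_\ee$ and \eqref{lap}. Now $V\ge0$, and $V$ extends by zero to $t<0$ near $[X-1,X+2]$. Interior estimates thus give
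\[
|\Sigma(t)|_0\le C\int_{t-1}^t\int_{X-1}^{X+2}V\,dx\,ds,
\]
and \eqref{lapb} follows. For the last assertion choose $\lambda$ with $\II(\lambda)>\lambda T$.
\end{proof}

Set $\omega_\ee(t)=c_\ee(\lambda_0)e^{\lambda_0t}$, and define $t^\flat$ by $\omega_\ee(t^\flat)=\ee$. Then $\ee t^\flat\to t_*$. We write $b=b_\pm>0$ when $\mathbf r=r_\pm$.

\begin{lem}\label{linear}
The solution exists on $[0,t^\flat]$. On this interval $\|z(t)\|\le C\omega_\ee(t)$ and $\|U+y-\bar u_1\|\le C\ee^2$. Moreover
\[
\|z(t^\flat)-\ee b\,\phi(-1)\|=o(\ee).
\]
\end{lem}

\begin{proof}
\emph{Step 1: formation of the scalar layer.} We regard all terms of order less than two as sources for the weighted heat equation. By \eqref{ubar} and \eqref{echo}, as long as $\|U+y-\bar u_1\|+\|z\|\le\eta$,
\[
\|z(t)\|\le C\int_0^t(t-s)^{-1/2}\Big[(1+s^{-1/4})\sup_{s'\le s}\|z(s')\|+|\Sigma(s)|_0\Big]ds .
\]
The same inequality holds for $U+y-\bar u_1$, with $\|z\|+|\Sigma_1|_0$ in place of $|\Sigma|_0$. Multiply by $e^{-\lambda_1t}$, with $\lambda_1>\lambda_0$ fixed and so large that the first term can be absorbed. We get
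\[
\|z(t)\|\le Cc_\ee(\lambda_1)e^{\lambda_1t},\qquad\|U+y-\bar u_1\|\le C\big(c_\ee(\lambda_1)+e^{-L/4}\big)e^{\lambda_1t}.
\]
Choose $\theta\in\,]0,t_*[$ with $\lambda_1\theta<\II(\lambda_1)-\II(\lambda_0)$ and, in case (B), $\lambda_1\theta<l/4$. Put $t_1=\theta/\ee$. On $[0,t_1]$ both bounds are exponentially small, and
\begin{equation}\label{early}
\sup_{t\le t_1}\big(\|z(t)\|+|\Sigma(t)|_0\big)\le e^{-c/\ee}c_\ee(\lambda_0),\qquad\|y(t_1)\|\le e^{-c/\ee}.
\end{equation}
For $t\ge t_1$, as long as $\eta^4\|z\|^2$ stays small, \eqref{semi0}, \eqref{echo} and \eqref{rem} imply
\begin{equation}\label{ybound}
\|y(t)\|\le e^{-c/\ee}+C\eta^4\sup_{s\le t}\|z(s)\|^2 .
\end{equation}

\emph{Step 2: growth.} Let $z_{\rm lin}(t)=\int_0^te^{(t-s)\LL(-1)}\Sigma(s)\,ds$. By \eqref{semi} and \eqref{lapb}, $\|z_{\rm lin}\|\le C_1\omega_\ee$ for some $C_1$. Suppose that $\|z\|\le2C_1\omega_\ee$ up to some time $t\in[t_1,t^\flat]$. Then $|z|\le e^{-1/\eta}$ for $|x|\le X_0$, so that $\NN(z)=\LL(-1)z$. Also, \eqref{echo}, \eqref{rem} and \eqref{ybound} give $|\mathcal R_2+\Sigma_2|_0\le C\ee^2\omega_\ee$ on $[t_1,t]$. Since $t^\flat=\mathcal O(1/\ee)$, Duhamel's formula and \eqref{early} yield
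\[
\|z(t)-z_{\rm lin}(t)\|=\mathcal O(\ee)\,\omega_\ee(t).
\]
By continuity these bounds hold up to $t^\flat$.

\emph{Step 3: the value at $t^\flat$.} Choose $\lambda_2>0$ with $\lambda_0-\gamma<\lambda_2<\lambda_0$. Since $\II(\lambda_2)>\lambda_2t_*$, \eqref{lapb} gives
\[
|\Sigma(s)|_0\le e^{-c/\ee}e^{\lambda_2(s-t^\flat)}\qquad\text{for all }s\ge0 .
\]
By \eqref{semi}, $(1-\Pi(-1))z_{\rm lin}(t^\flat)$ is exponentially small. In $\Pi(-1)z_{\rm lin}(t^\flat)$ the time integral can be extended to $+\infty$ with an exponentially small error. By \eqref{lap} the extended integral equals $\omega_\ee(t^\flat)\,b\,\phi(-1)$.
\end{proof}

\subsection{Saturation}
\begin{lem}\label{sat}
There are constants $R_0,C_*,\varrho_*>0$ such that the following holds for small $\eta$. Let $z$ solve $z_t=\NN(z)+e(t)$ on an interval starting at $0$, with $|e|_0\le\eta^2\|z\|$. Assume that
\[
\|z(0)-\varrho\,\phi(-1)\|\le\eta\varrho,\qquad0<\varrho\le e^{-2/\eta}.
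\]
Then $\varrho/R_0\le\|z\|\le R_0$. Moreover there is $t'\le C_\eta|\log\varrho|$ such that, within that interval,
\[
\int_{\{t\le t'\}}\|z\|\,dt\le C_\eta,\qquad\|z(t)-\varrho_*\phi(0)\|\le C_*\eta\quad\text{for }t\ge t' .
\]
\end{lem}

\begin{proof}
Let $\Theta\subset I$ be a compact set outside which $A$ does not depend on $\tau$. By item 3 of Proposition \ref{spec}, $|\phi(\tau)|\ge c$ on $\Theta$ for all $\tau$. From \eqref{flux},
\[
H_v(U,z)=Az+\eta\,\frac{z\cdot A_\tau z}{2|z|^2}\,z,
\]
where $A$ and $A_\tau$ are evaluated at $(x,\eta\log|z|)$. Hence, for every $h>0$ and $C_1>1$,
\begin{equation}\label{frozen}
\|z\|\le C_1h,\quad\min_\Theta|z|\ge h/C_1\quad\Longrightarrow\quad|\NN(z)-\LL(\eta\log h)z|_0\le C(C_1)\,\eta h .
\end{equation}

\emph{Step 1: $z$ follows the leading eigenfunction.} By \eqref{semi} we can fix $T_0$ so that $e^{T_0\LL(\tau)}(1-\Pi(\tau))$ has norm at most $\frac14e^{T_0\lambda(\tau)}$ on $\XX^1$. Set $z_i=z(iT_0)$, $h_i=\|z_i\|$ and $\tau_i=\eta\log h_i$. We claim that, for a suitable constant $C_2$,
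\begin{equation}\label{cone}
\|(1-\Pi(\tau_i))z_i\|\le C_2\eta h_i,\qquad\langle\psi(\tau_i),z_i\rangle>0 .
\end{equation}
This holds for $i=0$ if $C_2$ is large. Assume it for some $i$. Then
\[
e^{t\LL(\tau_i)}z_i=h_ie^{t\lambda(\tau_i)}\big(\phi(\tau_i)+\mathcal O(C_2\eta)\big),\qquad0\le t\le T_0 .
\]
If $C_2\eta$ is small, every function within distance $ch_i$ of this one satisfies the hypothesis of \eqref{frozen}, with $h=h_i$ and with $C_1$ independent of $C_2$. Duhamel's formula and a continuity argument give
\[
\|z(iT_0+t)-e^{t\LL(\tau_i)}z_i\|\le C\eta h_i,\qquad0\le t\le T_0,
\]
with $C$ independent of $C_2$. Therefore
\begin{equation}\label{rec}
\log h_{i+1}=\log h_i+T_0\,\lambda(\eta\log h_i)+\mathcal O(C_2\eta).
\end{equation}
In particular $|\tau_{i+1}-\tau_i|\le C\eta$, and so
\[
\|(1-\Pi(\tau_{i+1}))z_{i+1}\|\le(C_2/2+C)\,\eta h_{i+1}.
\]
The sign in \eqref{cone} is also preserved. Fixing $C_2\ge2C$ proves the claim.

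\emph{Step 2: the amplitude becomes of order one.} We have $\tau\lambda(\tau)\le0$ and $|\lambda(\tau)|\ge c\min\{|\tau|,1\}$. The increments in \eqref{rec} are bounded. For some constant $C_3$, they are at least $\eta$ when $\log h_i\le-C_3$, and negative when $\log h_i\ge C_3$. Thus $h_i$ grows geometrically until it enters a fixed interval $[1/C,C]$, where it remains. This gives $R_0$, as well as the bounds on the duration of the growth and on $\int\|z\|$ during it. Afterwards $\tau_i=\mathcal O(\eta)$, so that
\[
z(t)=h(t)\phi(0)+\mathcal O(\eta),\qquad h(t):=\langle\psi(0),z(t)\rangle\in[1/C,C].
\]

\emph{Step 3: the limiting amplitude.} On bounded subsets of $\XX^1$ where $\min_\Theta|z|\ge c$ we have the expansion
\begin{equation}\label{expand}
\NN(z)=\LL(0)z+\eta\,\NN_1(z)+\mathcal O(\eta^2),\qquad
\NN_1(z)=-\Big(\log|z|\,A_\tau z+\frac{z\cdot A_\tau z}{2|z|^2}z\Big)_x,
\end{equation}
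where now $A_\tau=A_\tau(x,0)$. It holds in the $C^1$ norm of maps from $\XX^1$ to $\XX^0$, and $\NN_1$ is smooth there. Observe that
\[
\NN_1(h\phi(0))=h\,\NN_1(\phi(0))+h\log h\;\LL'(0)\phi(0),\qquad\langle\psi(0),\LL'(0)\phi(0)\rangle=\lambda'(0).
\]
Hence there is $\varrho_*>0$ such that
\begin{equation}\label{proj}
\langle\psi(0),\NN_1(h\phi(0))\rangle=\lambda'(0)\,h\log(h/\varrho_*).
\end{equation}
It follows that $h'=\eta\lambda'(0)h\log(h/\varrho_*)+\mathcal O(\eta^2)$. Since $\lambda'(0)<0$, after a further time $C_\eta$ we have $h=\varrho_*+\mathcal O(\eta)$.
\end{proof}

\begin{pro}\label{final}
Without sources, system \eqref{yz} has a steady state $(y_\infty,z_\infty)$ with $z_\infty=\varrho_*\phi(0)+\mathcal O(\eta)$, independent of $g,l,\alpha,\ee$, for which the following holds. The solution $(y,z)$ exists on $[0,T/\ee]$ and satisfies $\|z\|\le R_0$ and $\|U+y-\bar u_1\|\le\eta$. There is $t^\sharp$ with $\ee t^\sharp\to t_*$ such that
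\begin{equation}\label{conv}
\int_0^{t^\sharp}\|z\|\,dt\le C_\eta,\qquad
\|z(t)-z_\infty\|\le C_\eta\big(e^{-c\eta(t-t^\sharp)}+e^{-c/\ee}\big)\quad\text{for }t^\sharp\le t\le T/\ee .
\end{equation}
\end{pro}

\begin{proof}
We apply Lemma \ref{sat} from time $t^\flat$, with $\varrho=\ee b$. Its initial condition holds by Lemma \ref{linear}. As long as $\varrho/(2R_0)\le\|z\|\le2R_0$, we have $\|y\|\le C_4\eta^4$ by \eqref{ybound}. Moreover all sources are exponentially small, by \eqref{echo} and Lemma \ref{signal}. Hence $|\mathcal R_2+\Sigma+\Sigma_2|_0\le\eta^2\|z\|$. By continuity the lemma applies up to time $T/\ee$. From a time $t^\sharp\le t^\flat+C_\eta|\log\ee|$ on, the solution lies in the convex set
\[
\mathcal B=\big\{\|y\|\le C_4\eta^4,\ \|z-\varrho_*\phi(0)\|\le C_*\eta\big\}.
\]

We now use the norm $\eta^{-2}\|y\|+\|z\|$, and likewise for $|\cdot|_0$. On $\mathcal B$ the Lipschitz constant of $\mathcal R_1$ is $\mathcal O(\eta^4)$. That of $\mathcal R_2$ is $\mathcal O(1)$ in $y$ and $\mathcal O(\eta^4)$ in $z$. By \eqref{expand}, the right hand side of \eqref{yz} without sources is therefore the linear operator
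\[
\diag\big(\LL_0,\ \LL(0)+\eta D\NN_1(\varrho_*\phi(0))\big)
\]
plus a map with Lipschitz constant $\mathcal O(\eta^2)$ in the new norms.

By \eqref{proj}, the second block has a simple eigenvalue $\eta\lambda'(0)+\mathcal O(\eta^2)$. The rest of its spectrum has real part at most $-\gamma$, with resolvent bounds uniform in $\eta$. The semigroup of the linear operator thus satisfies \eqref{semi0} with $2c\eta$ in place of $\gamma$, and with $C$ independent of $\eta$. By Duhamel's formula, two solutions that stay in $\mathcal B$ approach each other at the rate $e^{-c\eta t}$, up to $C_\eta$ times the size of their sources.

Consider finally the solution without sources that starts from $(0,e^{-2/\eta}\phi(-1))$. By Lemma \ref{sat} and \eqref{ybound} it eventually stays in $\mathcal B$. Comparing it with its time translates, we see that it converges to a steady state $(y_\infty,z_\infty)\in\mathcal B$. Comparing this steady state with $(y,z)$ gives \eqref{conv}.
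\end{proof}

\section{The vanishing viscosity limit}\label{S5}

We complete the proof of Theorems \ref{T2} and \ref{T3} by examining the terms of \eqref{dec}. For $\pm x>X+1$, the component $\zeta$ of $z$ along an eigenvector of $A_\pm$ with eigenvalue $\beta$ solves
\[
\zeta_t+\beta\zeta_x=\zeta_{xx},\qquad\zeta(0,x)=0 .
\]
We call it \emph{outgoing} if $\pm\beta>0$, and \emph{incoming} otherwise. The weight $\mathcal E$ grows exponentially on the incoming components. An outgoing component of $z_\infty$ is a constant $\zeta_\infty$, because $e^{\beta x}$ is excluded by the weight.

\subsection{BV estimates}
By Proposition \ref{final}, the following functions are uniformly bounded in $W^{1,1}$: the difference $U+y-\bar u_1$, the incoming components of $z$, and the restriction of $z$ to $|x|\le X+2$. The function $\bar u_1$ is monotone and bounded.

Let $\zeta$ be outgoing and let $\zeta_0(t)$ be its trace at $|x|=X+2$. Then $|\zeta_0|\le CR_0$, so $|\zeta|\le CR_0$ by the maximum principle. Interior estimates give
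\[
|\zeta_0'(t)|\le C\min\Big\{\int_{t-1}^t\|z\|\,ds,\ \int_{t-1}^t\|z-z_\infty\|\,ds\Big\},
\]
where $z=0$ for $t<0$. By \eqref{conv}, $\zeta_0$ has total variation at most $C_\eta$ on $[0,T/\ee]$. Let $\mathcal J(t,x)$ be the solution of the equation for $\zeta$ on $\pm x>X+2$ with initial value $0$ and boundary value $1$. It takes values in $[0,1]$ and is monotone in each variable. We have
\begin{equation}\label{step}
\zeta(t,x)=\int_0^t\mathcal J(t-s,x)\,\zeta_0'(s)\,ds=\int_0^t\mathcal J_t(t-s,x)\,\zeta_0(s)\,ds .
\end{equation}
Hence the variation of $\zeta$ in $x$ at fixed $t$, and in $t$ at fixed $x$, is at most $C_\eta$.

The same representation applies to $\rho$. Its $r_+$ component has the boundary datum $-\zeta(t,L)$. It therefore has uniformly bounded variation and is bounded by $CR_0e^{x-L}$. The boundary data of the other two components are $\mathcal O(e^{-L/4})$ together with their time derivatives, by the weights and interior estimates. These components and their variations thus tend to zero. Finally $0\le V\le1$, and the variation of $V(t)$ is at most that of $g$.

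This proves the uniform $BV$ bound. It also shows that $|v|\le R_1:=CR_0+1$, a constant independent of $\eta$. Since $|u_1-\bar u_1|\le C\eta$, the solution takes values in $K$.

\subsection{Identification of the limit}
We return to the original variables. The terms bounded in $W^{1,1}$ now have $L^1$ norm $\mathcal O(\ee)$, and $\rho$ tends to zero in $L^1$. By \eqref{ubar}, $\bar u_1$ tends to $0$ in case (B) and to $-\frac12\sign x$ in case (C). The term $\delta V\mathbf r$ tends to $\alpha g(x+t)r_-$ if $\mathbf r=r_-$. It tends to zero if $\mathbf r=r_+$, because then $V\le e^{(x-l)/\ee}$.

It remains to consider the outgoing components. By Lemma \ref{linear} and \eqref{conv}, $\zeta_0(t/\ee)$ converges to $\zeta_\infty\mathbf 1_{\{t>t_*\}}$, boundedly and locally uniformly for $t\ne t_*$. After rescaling, the kernel $\mathcal J_t$ in \eqref{step} is a probability density in time that concentrates at $x/\beta$. Hence
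\[
\zeta(t/\ee,x/\ee)\to\zeta_\infty\,\mathbf 1_{\{0<x/\beta<t-t_*\}}\qquad\text{for a.e. }x .
\]
For $x>0$ the only outgoing direction is $r_+$. By item 3 of Proposition \ref{spec} and by Proposition \ref{final}, its amplitude $a=\delta\zeta_\infty$ is nonzero for small $\eta$. In case (C) there are two more outgoing waves, in $x<0$, with speeds $-1$ and $-1+\iota$. The three waves together define $W$. Theorems \ref{T2} and \ref{T3} are proved. \qed

\begin{rem}
In Theorem \ref{T2} the trace of the limit at $x=0$ is connected to $u_b$ by a boundary layer for every $t\ne t_*$. The layer is $(U,0)$ before $t_*$ and $(U+y_\infty,\pm\delta z_\infty)$ afterwards. The boundary condition of \cite{Sp,AMS} is thus satisfied, but it does not determine the solution.
\end{rem}

\appendix
\section{Appendix: proof of Proposition \ref{spec}}

\subsection{The Evans function}
Let $A(x)$ be measurable, with $|A|\le1$ and $A=A_\pm$ for $\pm x\ge X_0$. Here we also allow $\iota=0$. We write the eigenvalue equation as
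\begin{equation}\label{ode}
v'=Av+j,\qquad j'=\lambda v .
\end{equation}
For $\operatorname{Re}\lambda>-1/8$ let $M_\pm=(\lambda+A_\pm^2/4)^{1/2}$. A solution has $\mathcal Ev\in L^2$ near $+\infty$ if and only if
\[
\beta:=j+(A_+/2+M_+)v
\]
vanishes at $X_0$. The condition on the left is
\[
\text{(B)}\quad v(0)=0;\qquad\qquad\text{(C)}\quad j=(M_--A_-/2)v\ \text{ at }-X_0 .
\]
We parametrize the solutions satisfying it by $j(0)$ and by $v(-X_0)$, respectively. Let $B(\lambda)$ be the matrix that sends this parameter to $\beta(X_0)$.

We use the basic property of the Evans function \cite{AGJ,San}. For smooth $A$, the spectrum of $\LL$ in $\operatorname{Re}\lambda>-1/8$, on the weighted space without the mean condition, consists of the zeros of $\det B$. The order of a zero is the algebraic multiplicity of the eigenvalue.

In case (C) the functional $\int v_3$ annihilates the range of $\LL$. Restriction to $\XX^0$ therefore lowers the multiplicity of the eigenvalue $0$ by one and leaves the others unchanged. So the spectrum on $\XX^0$ is described by
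\[
D=\det B\quad\text{in case (B)},\qquad D=\lambda^{-1}\det B\quad\text{in case (C)}.
\]

The zeros are bounded uniformly in $A$. Indeed, integrating over $I\cap[-X_0,X_0]$, an eigenfunction satisfies
\[
\lambda\int|v|^2+\int|v'|^2+\sum_\pm(M_\pm v\cdot\bar v)(\pm X_0)=\int Av\cdot\bar v'+\sum_\pm\mathcal O\big(|v(\pm X_0)|^2\big),
\]
where the terms at $-X_0$ are absent in case (B). For large $|\lambda|$ the terms on the left lie in one sector of angle $2\pi/3$. It follows that $|\lambda|\|v\|_2^2+\|v'\|_2^2\le C\|v\|_2(\|v'\|_2+\|v\|_2)$, and so $|\lambda|\le C$.

\subsection{An explicit model}
Take $\iota=0$ and a parameter $N\ge\pi$. Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act on the first two coordinates. We set
\begin{equation}\label{model}
A(x)=e^{\theta(x)J}A_+e^{-\theta(x)J}\quad(x>0),\qquad\theta(x)=\tfrac12\min\{x-N,0\},
\end{equation}
and in case (C) we set $A=A_-$ for $x<0$. Now $M_\pm=m=\sqrt{\lambda+1/4}$ is a scalar. The conditions at the two ends can be imposed at $x=0$ and $x=N$. This multiplies $\det B$ by a nonvanishing factor, and $\beta$ by an invertible matrix with the same eigenvectors as $A_+$.

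In case (C) the third component decouples. It contributes the factor $2m-1=4\lambda/(2m+1)$, whose zero is removed in $D$. For the first two components the left condition is $j=Mv$, with $M=m+\frac12$.

On $]0,N[$ write the first two components of $v$ and $j$ as $e^{\theta J}w$ and $e^{\theta J}k$. Then \eqref{ode} becomes
\[
k_1=w_1'-\tfrac32w_2,\qquad k_2=w_2'-\tfrac12w_1,\qquad
w_1''-2w_2'=(\lambda-\tfrac14)w_1,\qquad w_2''=(\lambda+\tfrac34)w_2 .
\]
The substitution $h=w_1-2w_2'$ decouples the system. One finds
\[
h''=(\lambda-\tfrac14)h,\qquad h=-2k_2,\qquad h'=k_1-2\lambda w_2 ,
\]
and at $x=N$
\[
\beta_1-2m\beta_2=h'+mh,\qquad\beta_2=w_2'+mw_2 .
\]
Let $P$ and $Q$ solve $P''=(\lambda-\frac14)P$ and $Q''=(\lambda+\frac34)Q$, both with value $1$ and derivative $m$ at $0$. Unless another argument is shown, they are evaluated at $N$. The Wronskians of $h$ with $P(N-x)$ and of $w_2$ with $Q(N-x)$ are constant. Therefore
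\begin{equation}\label{beta}
\beta_1-2m\beta_2=(k_1-2\lambda w_2)P-2k_2P',\qquad
\beta_2=(k_2+\tfrac12w_1)Q+w_2Q',
\end{equation}
with $w,k$ evaluated at $0$. We insert $w=0$ in case (B) and $k=Mw$ in case (C), and use $M+\lambda/M=2m$. Up to nonvanishing factors we obtain
\[
\text{(B)}\quad D=PQ;\qquad\qquad\text{(C)}\quad D=P'Q+PQ'+2mPQ .
\]

\emph{All zeros are real.} We have $\operatorname{Im}(P'\bar P)=\operatorname{Im}m+\operatorname{Im}\lambda\int_0^N|P|^2$, and the same holds for $Q$. If $\operatorname{Im}\lambda>0$, then $PQ\neq0$ and
\[
\Phi:=P'/P+Q'/Q+2m
\]
has positive imaginary part. So $D\ne0$. For real $\lambda>-1/4$ we have $Q,Q'>0$.

\emph{The largest zero in case (B).} For $|\lambda|<1/4$ let $\omega=\sqrt{1/4-\lambda}$. The first positive zero of $x\mapsto P(x)$ is $(\pi-\arctan(\omega/m))/\omega$. As a function of $\lambda$, it increases with positive derivative from $\pi/\sqrt2$ to $+\infty$. For $\lambda\ge1/4$ there is no positive zero. The inverse function $\lambda_B(N)$ is therefore the largest zero of $D$, and it is simple. It satisfies $\lambda_B'>0$, $\lambda_B(3\pi/2)=0$ and $\lambda_B(+\infty)=1/4$.

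\emph{The largest zero in case (C).} For $\lambda>\lambda_B$ we have $D=PQ\,\Phi$ with $PQ>0$. Moreover $\partial_\lambda\Phi>0$, because $\partial_\lambda(P'/P)=(\partial_\lambda m+\int_0^NP^2)/P^2$, and similarly for $Q$. The function $\Phi$ tends to $-\infty$ as $\lambda\downarrow\lambda_B$ and is positive at $\lambda=1/4$. So the largest zero $\lambda_C(N)$ is simple and lies in $]\lambda_B,1/4[$. At this zero $|P'/P|>2m$, whence
\[
\partial_N\Phi=2m^2-(P'/P)^2-(Q'/Q)^2<0 .
\]
Thus $\lambda_C'>0$. For $N=\pi$ and $\lambda=0$ we have $P'/P=-\frac12$ and $\Phi>0$. Hence $\lambda_C(\pi)<0$.

In both cases, then, the largest zero increases with $N$, crosses $0$ transversally and tends to $1/4$.

\emph{The eigenfunction.} At the largest zero, consider the eigenfunction satisfying the mean condition. In case (C) it has $v_3=0$, since the only other possibility is a nonzero multiple of $e^{-|x|}$ at $\lambda=0$. On $[0,N]$ we have $h=c_1P(N-x)$ and $w_2=c_2Q(N-x)$.

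In case (B), $c_2=0$ and $w_1=h\neq0$ on $]0,N]$. In case (C), $c_2\ne0$: otherwise $h(0)=-2Mw_2(0)=0$, which forces $c_1=0$. Outside $[0,N]$, $v$ solves a linear homogeneous first order system. Thus $v$ vanishes nowhere in $I$.

If the eigenvalue is $0$, then $j$ is constant and equals $-(v\cdot r_+)r_+$ for $x\ge N$. If $j=0$, the left condition gives $v(0)=0$ and hence $v\equiv0$. So $v\cdot r_+$ is a nonzero constant for $x\ge N$.

\emph{The range of $B$.} At the largest zero the map \eqref{beta}, restricted by the left condition, has rank one. In the coordinates $(\beta_1-2m\beta_2,\beta_2)$ its range is spanned by $(-2P',Q)$ in case (B) and by $(MP,Q/2)$ in case (C). For large $N$ we have $|P|+|P'|\le CN$ and $Q\ge\cosh(\sqrt3N/2)$. Hence, on the range, $\beta_1/\beta_2\to\sqrt2$ as $N\to\infty$. Since $r_\pm$ are proportional to $(1,\pm1)$, we conclude that for large $N$
\begin{equation}\label{range}
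r_+,\,r_-\notin\operatorname{Range}B .
\end{equation}

\subsection{Regularization}
Fix $N_0$ so large that \eqref{range} holds and that the largest zero satisfies \eqref{sigma}. Fix $N_1<N_0$ for which the largest zero lies in $]-1/16,0[$. Let $X_0=N_0+1$.

For small $\iota>0$, mollify $\theta$ at scale $\iota$, and multiply it by a cutoff that vanishes for $x\le\iota$ and equals $1$ for $x\ge2\iota$. Use this angle, and the matrix $A_+$ corresponding to $\iota$, in \eqref{model}. In case (C) set $A=O(x/\iota)A_+O(x/\iota)^T$ for $x<0$. Here $O$ is a fixed smooth path of rotations. It equals the identity near $0$, and on $]-\infty,-1]$ it equals a rotation conjugating $A_+$ to $A_-$.

The resulting matrices are smooth in $(x,N)$ and have the eigenvalues of $A_+$. As $\iota\to0$ they converge to the model in $C^1\big([N_1,N_0];L^1(I\cap[-X_0,X_0])\big)$. By \eqref{ode}, the functions $B$, $D$ and $\partial_ND$ converge locally uniformly. The zeros of $D$ are uniformly bounded, so Hurwitz's theorem applies. For small $\iota$ and all $N\in[N_1,N_0]$, the rightmost zero is thus simple, real and separated from the rest of the spectrum by a uniform gap. It has positive derivative in $N$, it changes sign at a point $N_*$, and it satisfies \eqref{sigma} at $N_0$. Since $B$ has corank one at this zero, \eqref{range} persists at $N_0$.

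Normalize the eigenfunctions so that their parameter at the left end has length one. Along any sequence with $\iota\to0$, a subsequence of the pairs $(v,j)$ converges locally uniformly to a model eigenfunction satisfying the mean condition. In case (B), \eqref{ode} also gives $|v(x)|\ge x/2$ on a fixed neighborhood of $0$. For $|x|\ge X_0$, $v$ solves a linear homogeneous first order system. Hence the two properties of the eigenfunctions persist for small $\iota$.

Finally let $N=N(\tau)$ be smooth and nonincreasing, with $N=N_0$ for $\tau\le-1$, $N=N_1$ for $\tau\ge1$, $N(0)=N_*$ and $N'(0)<0$. This gives items 1, 2 and 3.

To prove item 4, suppose that $b_\pm=0$. By the Fredholm alternative there is $z\in\XX^1$ such that $v=\chi e^{\nu_\pm x}r_\pm-z$ solves $(\LL(-1)-\lambda_0)v=0$. This solution satisfies the left condition, and $\beta(x)=2me^{\nu_\pm x}r_\pm$ for large $x$. Since $\beta'=(M_++A_+/2)\beta$ on $x\ge X_0$, the same formula holds at $X_0$. This contradicts \eqref{range}. \qed

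\end{document}
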